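\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Low-Lying Fundamental Geodesics]
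{Without Expansion: Low-Lying Fundamental Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain and Kontorovich showed that a fixed compact part of the modular
surface contains an abundance of closed geodesics of fundamental
discriminant. We give a short elementary proof of their theorem, with the
same exponents. It uses no spectral gap and no exponential sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} asked whether
infinitely many closed geodesics of fundamental discriminant can avoid a
fixed neighborhood of the cusp of the modular surface. Bourgain and
Kontorovich \cite{BK2} showed that they can, by sieving in a thin semigroup
of continued fractions. Here we replace the analytic part of their argument
by a count of fixed vectors modulo $p^2$.

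\subsection{Statement of the Main Theorem}\

Let $\cX=\PSL_2(\Z)\backslash\PSL_2(\R)$ be the unit tangent bundle of the
modular surface. An integral form $[A,B,C]=Ax^2+Bxy+Cy^2$ of non-square
discriminant $D>0$ has two real roots $(-B\pm\sqrt D)/2A$. The semicircle
joining them projects to a closed geodesic in $\cX$, which depends only on
the $\SL_2(\Z)$-class of the form. The geodesic is {\bf fundamental} when $D$
is the discriminant of a real quadratic field. The classes then make up the
(narrow) class group $\sC_D$, and we identify each class with its geodesic.

By Duke's theorem \cite{Duke}, the geodesics of $\sC_D$, taken together,
equidistribute as $D\to\infty$. Even so, many of them can be
{\bf low-lying}, that is, confined to a compact set independent of $D$.

\begin{thm}[Bourgain--Kontorovich]\label{thm:main}
Given $\epsilon>0$, one can find a compact set $\cY\subset\cX$ and a set
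$\sD$ of positive fundamental discriminants for which
\begin{equation}\label{eq:classes}
\#\{\g\in\sC_D:\g\subset\cY\}\ >\ |\sC_D|^{1-\epsilon}
\qquad\text{for every }D\in\sD,
\end{equation}
and
\begin{equation}\label{eq:discs}
\#(\sD\cap[1,T])\ >\ T^{1/2-\epsilon}
\qquad\text{for all large }T.
\end{equation}
\end{thm}

The same holds for the ordinary class group; see the end of
\S\ref{sec:final}.

\subsection{Ingredients}\

The proof in \cite{BK2} draws on Hensley's counting and dimension theorems,
the expansion theorem of Bourgain--Gamburd--Sarnak \cite{BGS}, Selberg's
$3/16$ theorem, and Weil's bound. These enter a bilinear forms analysis,
whose output is a level of distribution for Brun's sieve. The expansion input
has since been strengthened \cite{MOW}, which streamlines one step (see
\cite[\S2.2]{BK3}), but we know of no earlier proof that does without it.
None of these tools appears below. Beyond the classical theory of continued
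fractions and forms, the only estimate we quote is the divisor bound.

\subsubsection{Step 1: Pass to Traces}\

Let $\G\subset\SL_2(\Z)$ be the semigroup of all products
\begin{equation}\label{eq:word}
\g=\mat abcd=\mat{a_1}110\cdots\mat{a_\ell}110,
\qquad \ell\ge2\text{ even},
\end{equation}
whose \emph{letters} $a_j$ are positive integers. Let $\G_\cA$ consist of
those with all $a_j\le\cA$, and let $B_X$ be the set of matrices in
$\SL_2(\Z)$ of norm at most $X$. As in \cite{BK2}, Theorem~\ref{thm:main}
is deduced from the following count.

\begin{thm}\label{thm:sqfree}
For every $\eta>0$ there is an $\cA$ such that, for all large $X$,
$$
\#\{\g\in\G_\cA\cap B_X:\tr(\g)^2-4\text{ is square-free}\}
\ \gg_\eta\ X^{2-\eta}.
$$
\end{thm}

\subsubsection{Step 2: Treat Each Prime at Its Own Scale}\

We build long words out of independent blocks, and show that $p^2$ divides
$\tr(\g)^2-4$ for a proportion $O(p^{-3/2})$ of them. This is summable over
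$p$, so a union bound takes the place of Brun's sieve. To handle a given $p$,
we freeze the whole word except for two final segments of norm about $p^2$,
and then drop the restriction on the letters of those two segments. The price
is a small power of $p$, however long the word may be. The smallest primes
are handled by a finite set of prefixes. The largest, for which the segments
do not fit in the word, are handled by counting traces.

\subsubsection{Step 3: Count Fixed Vectors}\

It remains to bound the number of $\xi,\omega\in\G\cap B_X$ with
$\tr(u\xi\omega)\equiv2\pmod q$, uniformly in the frozen part $u$. A matrix
of trace $2$ modulo $q$ fixes at least $q$ vectors in $(\Z/q\Z)^2$. When we
count fixed vectors instead, one application of Cauchy--Schwarz eliminates
$u$, and the divisor bound finishes the estimate.

\medskip

Several ideas are taken from \cite{BK2}: Step~1 and the deduction in
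\S\ref{sec:final}, pigeonholing on word length, correcting residues by
finitely many words, enlarging a thin set by positivity, and removing large
primes through trace multiplicities. Splitting the primes into three ranges
is the usual approach to square-free values; see \cite{Hooley}. Combining the
divisor bound with an estimate for the overlap of two balls goes back to
Sarnak--Xue \cite{SX}, and Kamber--Lavner \cite{KL} use that method with
fixed-point counts to study optimal lifting. What we add is Step~2 and the
use of fixed vectors to carry it out. We do not recover the level of
distribution or the almost-prime theorem of \cite{BK2}; Theorem~\ref{thm:main}
turns out not to need them.

\subsection{Organization}\

Section~\ref{sec:prelim} recalls the link with continued fractions and
proves the estimate of Step~3. The set to be sieved is built in
\S\ref{sec:setup}. Small primes are treated in \S\ref{sec:main} and the
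others in \S\ref{sec:err}. The proofs are completed in \S\ref{sec:proofs}.

\subsection{Notation}\

We use the Frobenius norm $\|g\|$. It is submultiplicative, and on
$\SL_2(\Z)$ it satisfies $\|g^{-1}\|=\|g\|\ge1$ and $|\tr g|\le2\|g\|$. We
write $(m,n)$ for the greatest common divisor, with $(0,n)=n$, and $\tau(n)$
for the number of divisors. The divisor bound says that
$\tau(n)\ll_\eta n^\eta$ for every $\eta>0$. The letter $p$ denotes a prime.
Implied constants depend only on the parameters shown as subscripts.

\section{Preliminaries}\label{sec:prelim}

\subsection{Continued Fractions}\

We use four classical facts; see \cite{Perron}. Let $\g$ be as in
\eqref{eq:word}.
\begin{enumerate}
\item[(F1)] The entries of $\g$ are positive, the largest is
$a\ge2^{\ell/2}$, and $a/c=[a_1,\dots,a_\ell]$. Every rational number
greater than $1$ has exactly one such expansion of even length.
\item[(F2)] (Galois) The fixed points of $\g$ are
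$\alpha=[\overline{a_1,\dots,a_\ell}]$ and
$\bar\alpha=-[0,\overline{a_\ell,\dots,a_1}]$.
\item[(F3)] (Serret) The expansions of two $\SL_2(\Z)$-equivalent
irrationals have a common tail.
\item[(F4)] If $\theta=[b_0,b_1,\dots]$ is irrational and $b_j\le\cA$ for
$j\ge1$, then $|\theta-x/y|\ge1/((\cA+2)y^2)$ for all integers $x$ and
$y\ne0$.
\end{enumerate}
By (F1), an element of $\G$ has trace at least $3$ and determines its word.
Moreover, taking the first column is a bijection from $\G$ onto the set of
coprime pairs $a>c\ge1$.

Let $\cY_\cA\subset\cX$ be the compact set of vectors whose base point, taken
in the standard fundamental domain, has imaginary part at most $\cA+2$. To
$\g\in\G$ of trace $t$ we attach the form $Q_\g=[c,d-a,-b]$. Its
discriminant is $D=t^2-4$, and its roots are $\alpha$ and $\bar\alpha$.

\begin{lem}\label{lem:geo}
If $\g\in\G_\cA$, then the geodesic of $Q_\g$ lies in $\cY_\cA$. For each
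$t\ge3$, a class of forms contains $Q_\g$ for only $O(\log t)$ matrices
$\g\in\G$ of trace $t$.
\end{lem}

\begin{proof}
We have $Q_\g(x,y)=c(x-\alpha y)(x-\bar\alpha y)$ and
$c(\alpha-\bar\alpha)=\sqrt D$. Let $x,y$ be integers with $y\neq0$. One of
the roots is at distance at least $(\alpha-\bar\alpha)/2$ from $x/y$.
Applying (F2) and (F4) to the other gives
$$
|Q_\g(x,y)|\ \ge\ \frac{\sqrt D}{2(\cA+2)}.
$$
This also holds for $y=0\ne x$, because $\alpha-\bar\alpha<\cA+2$. The lifts
of the geodesic are the semicircles of the forms $[A,B,C]$ equivalent to
$Q_\g$. Since $A$ is a value of $Q_\g$, their radii $\sqrt D/(2|A|)$ are at
most $\cA+2$.

Equivalent forms have equivalent roots $(-B+\sqrt D)/2A$, and for $Q_\g$ this
root is $\alpha=(a-d+\sqrt D)/2c$. By (F2) and (F3), the numbers $\alpha$
arising in one class are cyclic shifts of one another. So there are at most
$\ell\ll\log t$ of them. Finally, $\alpha$ and $t$ determine $c$ and $a-d$,
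and hence $\g$.
\end{proof}

\begin{lem}\label{lem:onto}
For every $q\ge1$, reduction maps $\G$ onto $\SL_2(\Z/q\Z)$.
\end{lem}

\begin{proof}
The image is a subsemigroup of a finite group, hence a subgroup. It contains
the reductions of the words with letters $(1,q)$ and $(q,1)$. These are
$\smat1101$ and $\smat1011$, which generate $\SL_2(\Z/q\Z)$.
\end{proof}

\subsection{Counting Fixed Vectors}\

In this subsection the letters are unrestricted, and $X\ge1$ and $\eta>0$ are
arbitrary. We need two simple counts.

\begin{lem}\label{lem:trace}
For every integer $t$,
$$
\sum_{g\in B_X,\ \tr g=t}\frac1{\|g\|}\ \ll_\eta\ X^\eta .
$$
In particular, $B_X$ contains $O_\eta(X^{1+\eta})$ matrices of trace $t$.
\end{lem}

\begin{proof}
Write $g=\smat abcd$, so that $a$ determines $d=t-a$. If $ad\ne1$, then
$bc=ad-1$ is non-zero and at most $X^2$ in absolute value, which leaves
$O_\eta(X^{\eta/2})$ choices of $b,c$. As $\|g\|\ge\max(1,|a|)$, these terms
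contribute $O_\eta(X^{\eta/2}\log2X)$. If $ad=1$, then $g$ is
$\pm\smat1j01$ or $\pm\smat10j1$ with $|j|\le X$, and these terms contribute
$O(\log2X)$.
\end{proof}

\begin{lem}\label{lem:overlap}
For $g\in\SL_2(\Z)$, let $r(g)$ be the number of pairs
$\xi,\omega\in\G\cap B_X$ with $\omega\xi^{-1}=g$. Then $r$ is supported on
$B_{X^2}$, and $r(g)\ll X^2/\|g\|$.
\end{lem}

\begin{proof}
The first claim follows from submultiplicativity, so let $\|g\|\le X^2$. Each
pair is determined by the first column of $\xi$. This is a primitive vector
with positive entries, lying in the convex set
$$
K=\{v\in\R^2:\ |v|\le X,\ |gv|\le X\}.
$$
If $s\ge\|g\|/\sqrt2$ is the larger singular value of $g$, then $K$ fits in a
rectangle with sides $2X$ and $2X/s$. So its area is at most $6X^2/\|g\|$.
Order the $r(g)$ columns by slope. Consecutive ones form, with the origin,
lattice triangles in $K$ with disjoint interiors, each of area at least
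$1/2$. Hence $r(g)\le1+12X^2/\|g\|\le13X^2/\|g\|$.
\end{proof}

For $g\in\SL_2(\Z)$, let $F_q(g)$ be the number of vectors in $(\Z/q\Z)^2$
fixed by $g$. If $e_1,e_2\ge0$ are the elementary divisors of the integer
matrix $g-I$, then $F_q(g)=(e_1,q)(e_2,q)$, while
$e_1e_2=|\det(g-I)|=|\tr g-2|$. Therefore
\begin{equation}\label{eq:fix}
(\tr g-2,\,q)\ \le\ F_q(g)\ \le\ (\tr g-2,\,q^2).
\end{equation}
We can now prove the key estimate.

\begin{prop}\label{prop:key}
Uniformly in $1\le q\le X$ and $u\in\SL_2(\Z)$,
$$
\#\{(\xi,\omega)\in(\G\cap B_X)^2:\ \tr(u\xi\omega)\equiv\pm2\!\!\pmod q\}
\ \ll_\eta\ \frac{X^{4+\eta}}q .
$$
\end{prop}

\begin{proof}
Replacing $u$ by $-u$ switches the sign, so we treat only $+2$. By the lower
bound in \eqref{eq:fix}, the count is at most $S/q$, where
$$
S=\sum_{\xi,\omega\in\G\cap B_X}F_q(u\xi\omega).
$$
For $x,y\in(\Z/q\Z)^2$, put $m(x,y)=\#\{\omega\in\G\cap B_X:\omega x=y\}$.
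The matrix $u\xi\omega$ fixes $x$ exactly when $\xi$ sends $y=\omega x$ to
$u^{-1}x$. Since $(x,y)\mapsto(y,u^{-1}x)$ is a bijection, Cauchy--Schwarz
gives
$$
S\ =\ \sum_{x,y}m(x,y)\,m(y,u^{-1}x)\ \le\ \sum_{x,y}m(x,y)^2 .
$$
The right side no longer involves $u$. It counts the triples
$(x,\xi,\omega)$ with $\omega x=\xi x$, that is, with $\xi x$ fixed by
$\omega\xi^{-1}$. So it equals $\sum_g r(g)F_q(g)$. By
Lemma~\ref{lem:overlap} and the upper bound in \eqref{eq:fix},
$$
S\ \ll\ X^2\sum_{|t|\le2X^2}(t-2,q^2)
\sum_{g\in B_{X^2},\ \tr g=t}\frac1{\|g\|}.
$$
The inner sum is $O_\eta(X^{\eta/2})$, by Lemma~\ref{lem:trace} with exponent
$\eta/4$. In the outer sum, separate the term $t=2$ and sort the rest by
$e=(t-2,q^2)$. As $q\le X$, this gives
$$
\sum_{|t|\le2X^2}(t-2,q^2)\ \le\ q^2+\sum_{e\mid q^2}e\cdot\frac{8X^2}e
\ \ll_\eta\ X^{2+\eta/2}.
$$
Thus $S\ll_\eta X^{4+\eta}$.
\end{proof}

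\section{Construction of \texorpdfstring{$\Pi$}{Pi} and the Sieving Theorem}
\label{sec:setup}

\subsection{Construction of the Set \texorpdfstring{$\Pi$}{Pi}}\

Fix $0<\eta\le1/12$. We first choose the blocks. By (F1), each coprime pair
$1\le c<a\le L/2$ is the first column of an element of $\G\cap B_L$. For
large $L$ there are $\gg L^2$ such pairs, while only $O(\log L)$ word lengths
occur. So we may fix $L=L(\eta)\ge2$ and a set $\Omega\subset\G\cap B_L$ of
words of \emph{one length}, with $|\Omega|\ge L^{2-\eta}$.

Write $\Omega^k$ for the set of products of $k$ blocks, and
$\Omega^0=\{I\}$. A product determines its word, and hence its blocks. So for
$k\ge1$,
\begin{equation}\label{eq:blocks}
\Omega^k\subset\G\cap B_{L^k},\qquad
|\Omega^k|=|\Omega|^k\ge(L^k)^{2-\eta}.
\end{equation}

Next we choose the prefixes. Let $P\ge2$ be a parameter, and put
$W=\prod_{p\le P}p^2$. By Lemma~\ref{lem:onto}, there is a set
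$\aleph\subset\G$ which reduces bijectively onto $\SL_2(\Z/W\Z)$. Let
$\cA=\cA(\eta,P)$ be an integer exceeding every letter and every norm that
occurs in the finite set $\aleph\cup\Omega$.

Finally, for $n\ge1$, set
$$
N=L^{2n},\qquad \Pi=\aleph\cdot\Omega^{2n}.
$$
Reading words from the right shows that each element of $\Pi$ factors
uniquely into a prefix and $2n$ blocks. We have
\begin{equation}\label{eq:Pi}
\Pi\subset\G_\cA\cap B_{\cA N},\qquad |\Pi|\ge N^{2-\eta},
\end{equation}
and $\cA$ does not depend on $n$.

\subsection{Statement of the Sieving Theorem}\

Write $\Delta(g)=\tr(g)^2-4$.

\begin{thm}\label{thm:sieve}
There is an absolute constant $\kappa>0$ with the following property. For a
suitable $P=P(\eta)$ and all large $n$, the number of $\varpi\in\Pi$ with
$\Delta(\varpi)$ square-free is at least $\frac12\kappa|\Pi|$.
\end{thm}

\subsection{The Decomposition}\

The number in question is at least
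\begin{equation}\label{eq:decomp}
\cM-\cE_1-\cE_2,
\end{equation}
where
\begin{align*}
\cM&=\#\{\varpi\in\Pi:\ p^2\nmid\Delta(\varpi)\text{ for all }p\le P\},\\
\cE_1&=\#\{\varpi\in\Pi:\ p^2\mid\Delta(\varpi)
 \text{ for some }P<p\le N^{1/4}\},\\
\cE_2&=\#\{\varpi\in\Pi:\ p^2\mid\Delta(\varpi)
 \text{ for some odd }p>N^{1/4}\}.
\end{align*}
For odd $p$, we have $p^2\mid\Delta(g)$ if and only if
$\tr g\equiv\pm2\pmod{p^2}$.

\section{Main Term Analysis}\label{sec:main}

\begin{prop}\label{prop:M}
There is an absolute constant $\kappa>0$ such that $\cM\ge\kappa|\Pi|$.
\end{prop}

\begin{proof}
Let $\beta(p)$ be the proportion of $g\in\SL_2(\Z/p^2\Z)$ with
$\Delta(g)=0$. If the blocks of $\varpi$ are fixed and its prefix runs over
$\aleph$, then $\varpi$ runs once over $\SL_2(\Z/W\Z)$. So by the Chinese
Remainder Theorem,
$$
\cM=|\Pi|\prod_{p\le P}(1-\beta(p)).
$$
We have $\beta(2)<1$, since $\Delta\smat2111=5$. Now let $p$ be odd. The
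group $\SL_2(\Z/p^2\Z)$ has three orbits on $(\Z/p^2\Z)^2$, namely the
vectors of order $1$, $p$ and $p^2$. By Burnside's lemma, $F_{p^2}$ has mean
value $3$ on this group. By \eqref{eq:fix}, the proportion of elements of
trace $2$ is therefore at most $3/p^2$. The map $g\mapsto-g$ gives the same
bound for trace $-2$. So $\beta(p)\le6/p^2$, and we may take
$$
\kappa=(1-\beta(2))\prod_{p\ge3}\Bigl(1-\frac6{p^2}\Bigr)>0.
$$
\end{proof}

\section{Error Term Analysis}\label{sec:err}

The implied constant in the next bound does not depend on $P$ or $\aleph$.
This is where we use the uniformity in $u$ of Proposition~\ref{prop:key}.

\begin{prop}\label{prop:E1}
We have $\cE_1\ll_\eta|\Pi|\,P^{-1/2}$.
\end{prop}

\begin{proof}
Fix a prime $P<p\le N^{1/4}$, and let $X=L^k$ be the least power of $L$ with
$X\ge p^2$. Then $X<Lp^2$, and $1\le k\le n$ because $p^2\le L^n$. So each
$\varpi\in\Pi$ is uniquely of the form
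$$
\varpi=u\,\xi\,\omega,\qquad
u\in\aleph\cdot\Omega^{2n-2k},\quad \xi,\omega\in\Omega^k.
$$
Fix $u$. By \eqref{eq:blocks}, there are at least $X^{4-2\eta}$ pairs
$(\xi,\omega)$, and they all lie in $(\G\cap B_X)^2$. By
Proposition~\ref{prop:key} with $q=p^2$, the proportion of them for which
$p^2\mid\Delta(u\xi\omega)$ is
$$
\ll_\eta\ \frac{X^{4+\eta}}{p^2X^{4-2\eta}}
\ \le\ \frac{(Lp^2)^{3\eta}}{p^2}
\ \ll_\eta\ p^{-3/2}.
$$
Here we used that $\eta\le1/12$ and that $L$ depends only on $\eta$. Summing
over $u$, and then over $p>P$, proves the claim.
\end{proof}

\begin{prop}\label{prop:E2}
We have $\cE_2\ll_{\eta,\cA}|\Pi|\,N^{-1/12}$.
\end{prop}

\begin{proof}
If $\varpi$ is counted by $\cE_2$, then its trace $t$ lies in $[3,2\cA N]$,
and one of $t\pm2$ is a positive multiple of $p^2$ for some $p>N^{1/4}$. The
number of such $t$ is
$$
\ll\ \sum_{p>N^{1/4}}\frac{\cA N}{p^2}\ \ll\ \cA N^{3/4}.
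$$
By Lemma~\ref{lem:trace}, each is the trace of $O_{\eta,\cA}(N^{1+\eta})$
elements of $\Pi$. So $\cE_2\ll_{\eta,\cA}N^{7/4+\eta}$, and by \eqref{eq:Pi}
we have $N^{7/4+\eta}\le|\Pi|N^{2\eta-1/4}\le|\Pi|N^{-1/12}$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:sieve} and \ref{thm:sqfree}}\

By Proposition~\ref{prop:E1}, we can choose $P=P(\eta)$ so that
$\cE_1\le\frac14\kappa|\Pi|$ for every $n$. This fixes $\aleph$ and $\cA$. By
Proposition~\ref{prop:E2}, we then have $\cE_2\le\frac14\kappa|\Pi|$ for all
large $n$. Inserting these bounds and Proposition~\ref{prop:M} into
\eqref{eq:decomp} proves Theorem~\ref{thm:sieve}.

In Theorem~\ref{thm:sqfree} we may assume that $\eta\le1/12$. Given a large
$X$, take the largest $n$ with $\cA L^{2n}\le X$. Then $N\gg_\eta X$, so the
claim follows from Theorem~\ref{thm:sieve} and \eqref{eq:Pi}.\qed

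\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}\

We may assume that $\epsilon<1$. Put $\eta=\epsilon/4$, take $\cA$ from
Theorem~\ref{thm:sqfree}, and set $\cY=\cY_\cA$. Let $\sD$ be the set of
square-free numbers $D=t^2-4$, $t\ge3$, which satisfy \eqref{eq:classes}. A
square-free number of this shape is $1$ modulo $4$, so it is a fundamental
discriminant. It remains to prove \eqref{eq:discs}.

Let $T$ be large, and put $X=\sqrt T/2$. The $\gg_\eta X^{2-\eta}$ matrices
counted in Theorem~\ref{thm:sqfree} have traces in $[3,2X]$. Call $t$
\emph{popular} if it is the trace of at least $X^{1-2\eta}$ of them. The
other traces account for at most $2X^{2-2\eta}$ matrices, which is
negligible. By Lemma~\ref{lem:trace}, a single trace accounts for
$O_\eta(X^{1+\eta})$ matrices. So there are $\gg_\eta X^{1-2\eta}$ popular
traces.

Let $t$ be popular. Then $D=t^2-4<T$ is square-free, and
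Lemma~\ref{lem:geo} gives
\begin{equation}\label{eq:lower}
\#\{\g\in\sC_D:\g\subset\cY\}\ \gg\ X^{1-2\eta}/\log X.
\end{equation}
On the other hand, every class contains a reduced form $[A,B,C]$, and such a
form has $0<B<\sqrt D$. Given $B$, the divisor bound applied to $4AC=B^2-D$
leaves $O_\eta(X^\eta)$ choices of $A$ and $C$. So $|\sC_D|\ll_\eta
X^{1+\eta}$, and
\begin{equation}\label{eq:upper}
|\sC_D|^{1-\epsilon}\ \ll_\eta\ X^{(1+\eta)(1-4\eta)}\ \le\ X^{1-3\eta}.
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper} shows that, once $T$ is
large, every popular trace yields an element of $\sD$. Hence
$$
\#(\sD\cap[1,T])\ \gg_\eta\ X^{1-2\eta}\ \gg\ T^{1/2-\epsilon/4},
$$
and \eqref{eq:discs} follows.

The ordinary class group is obtained from $\sC_D$ by identifying $[A,B,C]$
with $[-A,B,-C]$. The two geodesics are mirror images, so either both lie in
$\cY$ or neither does. The count in \eqref{eq:lower} therefore loses at most
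a factor of $2$, and the argument applies unchanged to that group.\qed

\end{document}
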